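\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\cG}{\mathcal G}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\cores}{cor}
\DeclareMathOperator{\rank}{rank}
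\DeclareMathOperator{\GL}{GL}

\title{Finite Galois groups over $p$-adic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be a finite extension of $\Q_p$. We give a necessary and sufficient
condition for a finite group to be a Galois group over $K$, and more generally
for a finite embedding problem over $K$ to have a proper solution. The
condition asks for a character of a second cohomology group satisfying explicit
rank inequalities and a sign condition. It has the same form for all $K$,
dyadic fields included. We deduce that recognizing the Galois groups over
$\Q_p$ among permutation groups is NP-hard for every $p$, and NP-complete for
odd $p$.
\end{abstract}

\maketitle

\section{Introduction}\label{Sintro}

Let $K$ be an extension of $\Q_p$ of finite degree $n$, with absolute Galois
group $\Gamma$, and let $\mu$ be the group of all $p$-power roots of unity.
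Every finite quotient of $\Gamma$ is an extension of a metacyclic group by a
$p$-group. Many groups of this shape do not occur, and the inverse Galois
problem over $K$ asks which ones do. The question comes up when one lists the
possible decomposition groups in an extension of number fields, or tabulates
local fields by Galois group. For $K=\Q_p$ with $p$ odd, Roe \cite{Roe} gave
one necessary condition and one sufficient condition. We give a condition that
is both, over every $K$.

\begin{theorem}[See Theorem~\ref{Tgeneral}]\label{Tmain}
Let $G$ be a finite group. Let $T/K$ be a tamely ramified Galois extension
containing every tamely ramified Galois extension of degree dividing $|G|$, and
let $\Delta=\Gal(T(\mu)/K)$. Then $G$ is a Galois group over $K$ if and only if
there are a normal $p$-subgroup $P$ of $G$ and a surjection $\Delta\to G/P$
such that $G\times_{G/P}\Delta$ has an admissible orientation.
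\end{theorem}

The group $\Delta$ is explicitly known, and admissibility is a matter of linear
algebra. We now define it.

\subsection{Admissible orientations}\label{Sadmissible}
Let $\Delta$ be any quotient of $\Gamma$ through which the action on $\mu$
factors. Let $\cG\to\Delta$ be a surjection of profinite groups whose kernel is
a finite $p$-group. Write $\inv\colon H^2(\Gamma,\mu)\to\Q_p/\Z_p$ for the
invariant map.

\begin{defn}\label{Dorientation}
An \emph{orientation} of $\cG$ is a homomorphism
$\tau\colon H^2(\cG,\mu)\to\Q_p/\Z_p$ such that $\tau$ and $\inv$ induce the
same map on $H^2(\Delta,\mu)$.
\end{defn}

If $p$ is odd and $\Delta$ is as in Theorem~\ref{Tmain}, the requirement is
just that $\tau$ kill the classes inflated from $\Delta$
(Lemma~\ref{Ltame}).

Let $V$ be a finite simple $\F_p[\Delta]$-module, and let $V'=\Hom(V,\mu)$. An
orientation gives a pairing $\langle x,y\rangle_\tau=\tau(x\cup y)$ between
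$H^1(\cG,V)$ and $H^1(\cG,V')$. Taking dimensions and ranks over $\F_p$, put
\begin{align*}
d_\tau(V)&=\dim H^1(\cG,V)+\dim H^1(\cG,V')-\rank\langle\ ,\ \rangle_\tau,\\
h(V)&=n\dim V+\dim V^\Delta+\dim (V')^\Delta.
\end{align*}
Call $V$ \emph{symplectic} if there is a nonzero equivariant alternating form
$\omega\colon V\times V\to\mu$ such that
$\omega(\lambda x,y)=\omega(x,\lambda y)$ for all $\lambda\in\End_\Delta(V)$.
Such a form determines a quadratic map
$Q_\omega\colon H^1(\cG,V)\to H^2(\cG,\mu)$. For odd $p$ this is
$\frac12\,x\cup_\omega x$, and it is defined for all $p$ in
\S\ref{Squadratic}.

\begin{defn}\label{Dadmissible}
An orientation $\tau$ is \emph{admissible} if the following hold for every
finite simple $\F_p[\Delta]$-module $V$.
\begin{enumerate}[\upshape (A)]
\item We have $d_\tau(V)\le h(V)$.
\item If $V$ is symplectic and $d_\tau(V)=h(V)$, then
\[\sum_{x\in H^1(\cG,V)}\exp\bigl(2\pi i\,\tau(Q_\omega(x))\bigr)\ \ge\ 0.\]
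\end{enumerate}
\end{defn}

Theorem~\ref{Tmain} can be checked inside the cohomology of finite groups
(Remark~\ref{Rfinite}). Condition (B) cannot be omitted: it alone excludes a
group of order $384$ over $\Q_2$ (Example~\ref{Esign}). One might also hope to
replace the search for $\tau$ by a direct computation with $G$. The next
theorem limits what is possible in this direction.

\begin{theorem}[See \S\ref{Scomplexity}]\label{TNP}
Fix a prime $p$. It is NP-hard to decide whether a permutation group, given by
generators, is isomorphic to a Galois group over $\Q_p$. For odd $p$, this
problem is NP-complete.
\end{theorem}

\subsection{A summary of the proof of Theorem~\ref{Tmain}}
A surjection $\rho\colon\Gamma\to\cG$ over $\Delta$ gives an orientation
$\tau_\rho=\inv\circ\rho^*$, and embeds each $H^1(\cG,V)$ in $H^1(\Gamma,V)$
compatibly with the pairings and quadratic maps. Conditions (A) and (B) say
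that there is room for such embeddings.

For the converse, we build $\rho$ one chief factor $V$ at a time, and require at
each stage that it induce the given orientation. This requirement makes the
obstruction at the next stage vanish. If the extension by $V$ does not split,
then preserving the requirement is a linear problem, which local duality always
solves. If it splits, the problem can be quadratic, and we solve it with Witt's
extension theorem. To turn the outcome into a numerical condition, we show that
$H^1(\Gamma,V)$ is hyperbolic whenever $V$ is symplectic. Only this last step
needs a separate argument for $p=2$.

\subsection{Relationship with earlier work}
The tame quotient of $\Gamma$ was determined by Iwasawa \cite{Iwa}. The maximal
pro-$p$ quotient is free when $K$ has no primitive $p$th root of unity
\cite{Sha}. Otherwise it has a one-relator presentation, due to Demushkin,
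Serre and Labute (see \cite{Lab}), which Yamagishi \cite{Yam} used to count
$p$-extensions. Jannsen and Wingberg \cite{JW} gave a presentation of $\Gamma$
for odd $p$, and Diekert \cite{Die} gave one for dyadic fields containing
$\sqrt{-1}$. A presentation for $\Q_2$ has been announced by Roe and Turturean.
With a presentation, one can test a particular $G$ by searching for generators
that satisfy the relations. This is how Roe \cite{Roe} produced his tables of
groups that do not occur. His two general conditions concern the largest normal
$p$-subgroup of $G$ as a representation of the tame quotient. Our criterion and
its proof use no presentation of $\Gamma$.

Local embedding problems with abelian kernel go back to Demushkin and
Shafarevich \cite{DS}. For nonabelian kernels, Lur'e \cite{Lur} and
Ishkhanov--Lur'e \cite{IL} gave criteria when the whole group is a $p$-group,
under hypotheses on numbers of generators; see also \cite{Win}.
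Theorem~\ref{Tgeneral} has no hypothesis on the groups involved.

Two ideas are borrowed. Controlling $\Gamma$ through Tate duality over its tame
quotient is the idea behind Koch's axiomatic description \cite{Koc} and behind
\cite{JW}, and isotropic subspaces like those of \S\ref{Slocal} appear there for
odd $p$. Treating the fundamental class as part of the data, and characterizing
the classes that occur by conditions on simple modules, follows the work of
Sawin and Wood \cite{SW} on $3$-manifold groups. Their existence proof is
probabilistic, and we do not use their results.

\subsection{Outline of the paper}
In \S\ref{Sextensions} we study $H^2(-,\mu)$ for extensions with elementary
abelian kernel, and construct $Q_\omega$. In \S\ref{Slinear} we recall when one
quadratic or Hermitian space embeds in another, and in \S\ref{Slocal} we prove
hyperbolicity. The main induction is in \S\ref{Scriterion}.
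Theorem~\ref{Tmain} is deduced in \S\ref{Sgalois}, and Theorem~\ref{TNP} in
\S\ref{Scomplexity}. We end with examples in \S\ref{Sexamples}.

\section*{Notation and conventions}
Homomorphisms and cochains are continuous. We write $\mu$ additively, identify
$\F_p$ with the $p$-torsion of $\Q_p/\Z_p$, and take dimensions over $\F_p$
unless another field is indicated. The letter $\Delta$ always denotes a
quotient of $\Gamma$ through which the action on $\mu$ factors. A \emph{group
over $\Delta$} is a profinite group with a homomorphism to $\Delta$, and a
\emph{simple module} is a finite simple $\F_p[\Delta]$-module. We often omit
inflation maps from the notation. On $H^1$ they are injective.

We use two theorems of Tate \cite[(7.2.6), (7.3.1)]{NSW}. First, for a finite
$\F_p[\Gamma]$-module $V$, the pairing $\inv(x\cup y)$ between $H^i(\Gamma,V)$
and $H^{2-i}(\Gamma,V')$ is perfect. Second, for a simple module $V$,
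\[\dim H^1(\Gamma,V)=h(V)=h(V').\]
For a finite extension $L/K$, we have $\inv_L\circ\res=[L:K]\inv_K$ and
$\inv_K\circ\cores=\inv_L$.

\section{Preliminaries on group extensions}\label{Sextensions}

\subsection{Commutator forms}
Let $1\to W\to H\to H_1\to1$ be an exact sequence of profinite groups, where
$W$ is a finite $\F_p$-vector space and $H_1$ is a group over $\Delta$. If
$c\in H^2(H,\mu)$ is represented by a cocycle $z$, its \emph{commutator form}
is
\[\omega_c(x,y)=z(x,y)-z(y,x)\qquad(x,y\in W).\]
This form is bi-additive, alternating and $H_1$-equivariant. Because $\mu$ is
divisible, taking commutator forms identifies $H^2(W,\mu)$ with the group of
all alternating forms $W\times W\to\mu$.

If $H=W\rtimes H_1$, the \emph{tautological class} $t\in H^1(H,W)$ is the class
of the cocycle $(w,g)\mapsto w$.

\begin{lemma}\label{Lbeta}
There is a homomorphism $c\mapsto\beta_c$ from
$\{c\in H^2(H,\mu):\omega_c=0\}$ to $H^1(H_1,W')$ with the following
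properties.
\begin{enumerate}[\upshape (i)]
\item We have $\beta_c=0$ if and only if $c$ is inflated from $H_1$.
\item Let $\rho\colon\Pi\to H$ be a homomorphism of profinite groups, let
$a\in Z^1(\Pi,W)$, and let $a\rho$ be the homomorphism $g\mapsto a(g)\rho(g)$.
Then
\[(a\rho)^*c-\rho^*c=a\cup\rho^*\beta_c.\]
\item If $H=W\rtimes H_1$ and $c$ restricts to zero on $H_1$, then
$c=t\cup\beta_c$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\widetilde H$ be the extension of $H$ by $\mu$ with class $c$, and let
$\widetilde W$ be the preimage of $W$. Since $\omega_c=0$, the group
$\widetilde W$ is abelian. So $0\to\mu\to\widetilde W\to W\to0$ is an exact
sequence of $H_1$-modules, and it has an additive section $s$ because $\mu$ is
divisible. Put $b(g)=gsg^{-1}-s\in W'$ and $\beta_c=-[b]$. This construction is
compatible with Baer sums.

We have $\beta_c=0$ exactly when $s$ can be chosen equivariant. In that case
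$s(W)$ is normal in $\widetilde H$, and $\widetilde H$ is the pullback of the
extension $\widetilde H/s(W)$ of $H_1$. Conversely, an extension pulled back
from $H_1$ has an evident equivariant section over $W$. This proves (i).

For (ii), lift $\rho$ to a continuous map
$\tilde\rho\colon\Pi\to\widetilde H$. Then $\rho^*c$ is represented by the
cocycle $z$ defined by $\tilde\rho(g)\tilde\rho(g')=z(g,g')\tilde\rho(gg')$.
The lift $g\mapsto s(a(g))\tilde\rho(g)$ of $a\rho$ gives the cocycle
\[z(g,g')+s(a(g))+g\,s(a(g'))-s(a(gg'))=z(g,g')+b(g)\bigl(g\,a(g')\bigr).\]
The last term is $b\cup a$, which is cohomologous to $-a\cup b$.

Part (iii) is the case of (ii) in which $\Pi=H$, the map $\rho$ is the
projection onto $H_1\subseteq H$, and $a$ is the tautological cocycle.
\end{proof}

\subsection{Simple modules with an alternating form}\label{Salternating}
For a simple module $V$, let $\Alt(V)$ be the group of $\Delta$-equivariant
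alternating forms $V\times V\to\mu$, and let $E$ be the finite field
$\End_\Delta(V)$.

Suppose that $\Alt(V)\ne0$, and fix a nonzero $\omega\in\Alt(V)$. Then
$\dim V\ge2$, and $\omega$ identifies $V$ with $V'$. Define an automorphism $*$
of $E$ by $\omega(\lambda x,y)=\omega(x,\lambda^*y)$. It has order at most $2$
and does not depend on $\omega$. It is trivial exactly when $V$ is symplectic.
Let $E_0$ be its fixed field, and put $\omega_\lambda(x,y)=\omega(\lambda x,y)$.
Lastly, let $I$ be the image of $\Delta$ in $\Aut(V)\times\Aut(\mu)$.

\begin{lemma}\label{Lvanishing}
Suppose $\Alt(V)\neq0$.
\begin{enumerate}[\upshape (i)]
\item We have $\Alt(V)=\{\omega_\lambda:\lambda\in E_0\}$.
\item We have $H^i(I,V)=H^i(I,V')=0$ for all $i\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Schur's lemma, the equivariant forms are the $\omega_\lambda$ with
$\lambda\in E$. We have $\omega_\lambda(y,x)=-\omega_{\lambda^*}(x,y)$, so
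$\omega_\lambda$ is skew exactly when $\lambda\in E_0$. In that case
$x\mapsto\omega_\lambda(x,x)$ is an equivariant homomorphism $V\to\mu$. It is
zero because $V$ is simple of dimension at least $2$. This proves (i).

The image $\bar I$ of $I$ in $\Aut(V)$ is a nontrivial solvable group. It has
no nontrivial normal $p$-subgroup, since $V$ is simple and faithful. So it has
a nontrivial normal $\ell$-subgroup $\bar N$ for some prime $\ell\ne p$, and
$V^{\bar N}=0$. The kernel of $I\to\bar I$ is central, so the preimage of
$\bar N$ is pronilpotent. Its Sylow $\ell$-subgroup $N$ is therefore normal in
$I$, and it maps onto $\bar N$. Thus $H^i(N,V)=0$ for all $i\geq 0$, and (ii)
follows from the Hochschild--Serre spectral sequence.
\end{proof}

\begin{lemma}\label{Lsplit}
Let $V$ be a simple module, let $H_1\to\Delta$ be surjective, and let $H$ be an
extension of $H_1$ by the module $V$. If $\omega_c\ne0$ for some
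$c\in H^2(H,\mu)$, then the extension splits.
\end{lemma}

\begin{proof}
The form $\omega_c$ lies in $\Alt(V)$ and is nondegenerate. Let $\widetilde V$
be the preimage of $V$ in the extension $\widetilde H$ with class $c$. As $\mu$
is central in $\widetilde V$, conjugation gives an action of $H$ on
$\widetilde V$. Let $\bar H$ be the quotient of $H$ that acts faithfully. By
nondegeneracy, $V$ injects into $\bar H$.

The kernel of the surjection $\bar H\to I$ consists of automorphisms of
$\widetilde V$ that are trivial on $\mu$ and on $V$. It therefore embeds in
$\Hom(V,\mu)$, which has order $|V|$. So this kernel is $V$. It follows that
the class of $H$ in $H^2(H_1,V)$ is inflated from $H^2(I,V)$, which is zero.
\end{proof}

\subsection{The quadratic maps}\label{Squadratic}
We continue to assume that $\Alt(V)\ne0$.

\begin{lemma}\label{Lheisenberg}
Let $\theta$ be an equivariant alternating form on $W=V^r$. There is a unique
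class $c_\theta\in H^2(W\rtimes I,\mu)$ that has commutator form $\theta$ and
restricts to zero on $I$.
\end{lemma}

\begin{proof}
Uniqueness follows from Lemma~\ref{Lbeta}(iii), as $H^1(I,W')=0$. For
existence, view $\theta$ as an element of $H^2(W,\mu)^I$ in the
Hochschild--Serre spectral sequence. Its image under $d_2$ lies in
$H^2(I,W')=0$. Its image under $d_3$ vanishes because inflation from $I$ to
$W\rtimes I$ is injective. So $\theta$ extends to a class on $W\rtimes I$, and
we subtract the inflation of the restriction of this class to $I$.
\end{proof}

Let $H$ be a group over $\Delta$. A cocycle $a\in Z^1(H,V)$ gives a
homomorphism $f_a\colon H\to V\rtimes I$. For $\theta\in\Alt(V)$, define
\[Q_\theta(a)=f_a^*c_\theta\in H^2(H,\mu).\]
Cohomologous cocycles give homomorphisms that are conjugate under $V$, so
$Q_\theta$ is defined on $H^1(H,V)$. It is natural in $H$. By the uniqueness in
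Lemma~\ref{Lheisenberg}, it is additive in $\theta$, and
\begin{align}
Q_{\omega_\lambda}(\nu a)&=Q_{\omega_{\lambda\nu\nu^*}}(a)
   \qquad(\lambda\in E_0,\ \nu\in E),\label{Escale}\\
Q_\theta(a+b)&=Q_\theta(a)+Q_\theta(b)+a\cup_\theta b.\label{Epolar}
\end{align}
Indeed, it suffices to check these for the tautological classes on
$V\rtimes I$ and $V^2\rtimes I$. There both sides vanish on $I$ and have the
same commutator form. For odd $p$, the two formulas give
$2Q_\theta(a)=a\cup_\theta a$.

Now let $\tau\colon H^2(H,\mu)\to\Q_p/\Z_p$ be a homomorphism. Define
$q\colon H^1(H,V)\to E_0$ by
\begin{equation}\label{Eq}
\Tr_{E_0/\F_p}(\lambda\, q(a))=\tau(Q_{\omega_\lambda}(a))
\qquad\text{for all }\lambda\in E_0.
\end{equation}
By \eqref{Escale}, we have $q(\nu a)=\nu\nu^*q(a)$. By \eqref{Epolar}, the
polar form $B(a,b)=q(a+b)-q(a)-q(b)$ satisfies
\begin{equation}\label{EB}
\Tr_{E_0/\F_p}(\lambda B(a,b))=\tau(\lambda a\cup_\omega b),
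\end{equation}
so it is $E_0$-bilinear. For $H=\Gamma$ we always take $\tau=\inv$, and then
$B$ is nondegenerate.

\section{Some linear algebra}\label{Slinear}

Let $E$, $*$ and $E_0$ be as in \S\ref{Salternating}. By a \emph{formed space}
we mean a finite-dimensional $E$-vector space $U$ with a map
$q\colon U\to E_0$ such that $q(\nu x)=\nu\nu^*q(x)$ and the polar form $B$ is
$E_0$-bilinear. If $*$ is trivial, this is a quadratic space. Otherwise,
$q(x)=\psi(x,x)$ for a unique Hermitian form $\psi$, and
$B=\Tr_{E/E_0}\psi$. The \emph{radical} of $U$ is the kernel of $B$, and $U$ is
\emph{nondegenerate} if its radical is zero. An \emph{embedding} is an
injective $E$-linear map preserving $q$.

We use three standard facts (see \cite[\S\S20--21]{Asc}). A nondegenerate
Hermitian space has an orthonormal basis. A nondegenerate quadratic space is
determined by its dimension and its discriminant, or its Arf invariant if
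$p=2$; both values of the invariant occur in every positive dimension, the
dimension being even if $p=2$. Lastly, by Witt's theorem, an isometry between
subspaces of a nondegenerate formed space extends to the whole space.

For a quadratic space $U$, put
\[\gamma(U)=\sum_{x\in U}\exp\bigl(2\pi i\Tr_{E/\F_p}q(x)\bigr),\]
where $\F_p\subseteq\Q_p/\Z_p$ as usual. This sum is multiplicative on
orthogonal sums. It equals $|E|$ on a hyperbolic plane and $-|E|$ on an
anisotropic plane. So a nondegenerate quadratic space $U$ of even
$E$-dimension has $\gamma(U)=\pm|U|^{1/2}$, with the plus sign exactly when $U$
is hyperbolic.

\begin{lemma}\label{Lembedding}
Let $X$ be a nondegenerate formed space, hyperbolic if $*$ is trivial. Let $U$
be a formed space with radical $R$. Then $U$ embeds in $X$ if and only if
\begin{enumerate}[\upshape (a)]
\item $\dim U+\dim R\le\dim X$, and
\item $\gamma(U)\ge0$ if $*$ is trivial and equality holds in {\upshape (a)}.
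\end{enumerate}
In this case, every embedding of a subspace of $U$ into $X$ extends to an
embedding of $U$.
\end{lemma}

\begin{proof}
The last assertion follows from Witt's theorem. If $U\subseteq X$, then
$R\subseteq U^\perp$, which gives (a). So assume (a).

Write $U=U_0\perp R$, and choose an $E$-basis $r_1,\dots,r_k$ of $R$. Enlarge
each line $Er_i$ to a nondegenerate plane. The orthogonal sum $\widehat U$ of
$U_0$ and these planes is nondegenerate, contains $U$, and has dimension
$\dim U+\dim R$. By the classification, $\widehat U$ embeds in $X$ in the
Hermitian case, and also in the quadratic case when (a) is strict. There
remains the quadratic case with equality.

Suppose $q(R)\ne0$. Then $p=2$, and $\Tr_{E/\F_2}\circ\, q$ is a nonzero
additive map on $R$, so $\gamma(U)=0$. Some $q(r_i)$ is nonzero, and the plane
containing $r_i$ can be given either Arf invariant. So we can arrange that
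$\widehat U\cong X$.

Suppose $q(R)=0$. Then $U_0$ has even $E$-dimension and
$\gamma(U)=|R|\gamma(U_0)$, so (b) says that $U_0$ is hyperbolic. If it is,
then $\widehat U\cong X$. Conversely, if $U\subseteq X$, then $R$ is a totally
singular subspace of $U_0^\perp$ of half its dimension. So $U_0^\perp$ is
hyperbolic, and hence so is $U_0$.
\end{proof}

\section{Hyperbolicity of local Galois cohomology}\label{Slocal}

The goal of this section is the following.

\begin{prop}\label{Phyperbolic}
If $V$ is a symplectic simple module, then the quadratic space $H^1(\Gamma,V)$
is hyperbolic.
\end{prop}

\subsection{A self-orthogonal subspace}
Let $L/K$ be the extension cut out by $V$, with Galois group $J$. Wild inertia
acts trivially on a simple module, so $L/K$ is tame. Since the values of
$\omega$ generate $\mu_p$, we have $\mu_p\subseteq L$. Let $J_0$ be the inertia
subgroup of $J$, and let $S$ be a Sylow $p$-subgroup of $J$.

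\begin{lemma}\label{Lfree}
We have $V^{J_0}=0$, and $V$ is free over $\F_p[S]$.
\end{lemma}

\begin{proof}
If $J_0$ were trivial, then $J$ would be cyclic and $V$ would be a line over
$E$. But $\omega(\lambda x,x)=0$ for all $\lambda\in E$ by
Lemma~\ref{Lvanishing}(i), so $\omega$ would be zero. Thus $J_0\ne1$.

Every nontrivial subgroup of the cyclic group $J_0$ is normal in $J$, and so
fixes no nonzero vector. Hence $V\otimes\overline{\F}_p$ is a sum of
eigenspaces for faithful characters of $J_0$. The centralizer of $J_0$ is
normal in $J$, and it is abelian because $J/J_0$ is cyclic. As $J$ has no
nontrivial normal $p$-subgroup, this centralizer has order prime to $p$. So $S$
acts faithfully on $J_0$, and therefore permutes the eigenspaces freely.
\end{proof}

Put $Y=L^\times/L^{\times p}$ and $V(-1)=\Hom(\mu_p,V)$, so that
$H^1(L,V)=V(-1)\otimes Y$. By Lemma~\ref{Lfree}, the tensor product of $V$ with
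any $\F_p[J]$-module is cohomologically trivial. In particular, restriction
identifies $H^1(\Gamma,V)$ with $(V(-1)\otimes Y)^J$.

Let $e=v_L(p)$ and $b=pe/(p-1)$, and let $Y^i$ be the image of
$1+\mathfrak m_L^i$ in $Y$. We need two classical facts about this filtration
(see \cite[Ch.~I, \S5]{FV} and \cite{Ngu}). If $1\le i<b$ and $p\mid i$, then
$Y^i=Y^{i+1}$. If $1\le i\le b$, then the orthogonal complement of $Y^i$ under
the Hilbert symbol is $Y^{b+1-i}$. Put
\[Y^+=Y^{\lfloor b/2\rfloor+1},\qquad
\Lambda=(V(-1)\otimes Y^+)^J\subseteq H^1(\Gamma,V).\]

\begin{lemma}\label{Llagrangian}
The $E$-subspace $\Lambda$ is its own orthogonal complement.
\end{lemma}

\begin{proof}
We have $(Y^+)^\perp=Y^{\lceil b/2\rceil}\supseteq Y^+$. If $p$ is odd, this is
an equality, since either $b$ is odd or $p$ divides $b/2$. If $p=2$, then
$(Y^+)^\perp/Y^+$ is a quotient of $2\mathcal O_L/2\mathfrak m_L$. The group
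$J_0$ acts trivially on this, whereas $V^{J_0}=0$. In both cases,
\[(V(-1)\otimes(Y^+)^\perp)^J=\Lambda.\]
By cohomological triviality, $\Lambda=\cores(V(-1)\otimes Y^+)$. By the
projection formula, a class $a$ is orthogonal to $\Lambda$ exactly when
$\res a$ is orthogonal to $V(-1)\otimes Y^+$. This means that $\res a$ lies in
$V(-1)\otimes(Y^+)^\perp$, that is, $a\in\Lambda$.
\end{proof}

For odd $p$, this proves Proposition~\ref{Phyperbolic}. For $p=2$, we must
still show that $q$ vanishes on $\Lambda$.

\subsection{The dyadic case}
We write $(x,y)$ for the cup product of the Kummer classes of $x$ and $y$
modulo $2$, and $w_2$ for the second Stiefel--Whitney class.

\begin{lemma}\label{Lw2}
Let $L/L_1$ be an unramified quadratic extension of dyadic fields, and let
$\alpha\in1+2\mathfrak m_L$. Let $r$ be the real representation of the absolute
Galois group of $L_1$ induced from the Kummer character of $\alpha$. Then
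$w_2(r)=0$.
\end{lemma}

\begin{proof}
Write $L=L_1(\sqrt d)$ and $\alpha=1+2\beta$. Put $s=\Tr_{L/L_1}\beta$ and
$N=N_{L/L_1}\alpha$. The trace form of the \'etale $L_1$-algebra
$L[x]/(x^2-\alpha)$ is $\Tr_{L/L_1}(2u^2+2\alpha v^2)$. Since
$2\Tr_{L/L_1}\alpha=4(1+s)$, this form is
\[\langle1,\ d,\ 1+s,\ (1+s)dN\rangle.\]
It has discriminant $N$ and Hasse--Witt invariant $(d,dN)+(1+s,-dN)$.

The permutation representation attached to the algebra is
$1\oplus\chi_d\oplus r$, and its second Stiefel--Whitney class is
$(d,dN)+w_2(r)$. By Serre's formula \cite[Th\'eor\`eme~1]{Ser}, this class
differs from the Hasse--Witt invariant of the trace form by $(2,N)$. Therefore
\[w_2(r)=(1+s,-dN)+(2,N).\]
We have $(1+s,d)=0$, because $1+s$ is a unit and $L/L_1$ is unramified. Also,
$N=1+2s+4N_{L/L_1}\beta$ is $1+2s$ times an element of $1+4\mathfrak m_{L_1}$,
and such an element is a square. Lastly, $2(1+s)-(1+2s)=1$, so
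$(2(1+s),-N)=0$. Thus $(1+s,-N)=(2,-N)=(2,N)$, and $w_2(r)=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Phyperbolic} for $p=2$]
Here $Y^+$ is the image of $1+2\mathfrak m_L$. Fix $\theta\in\Alt(V)$, and let
$L_0=L^S$. Then $[L_0:K]$ is odd, and $L/L_0$ is unramified with cyclic group
$S$. It suffices to show that $Q_\theta$ vanishes on
\[\Lambda_0=(V\otimes Y^+)^S\subseteq H^1(L_0,V).\]
As in Lemma~\ref{Llagrangian}, cup products vanish on $\Lambda_0$, so
$Q_\theta$ is additive there by \eqref{Epolar}. By Lemma~\ref{Lfree}, we need
only treat classes $a\in(W\otimes Y^+)^S$, where $W\cong\F_2[S]$ is a direct
summand of $V$.

We first note that $c_\theta$ comes from a class
$\bar c\in H^2(V\rtimes J,\F_2)$ that vanishes on $J$. Indeed, $H^2(V,\F_2)$ is
the space of quadratic forms on $V$ over $\F_2$. It maps onto the alternating
forms with kernel $V'$, which is cohomologically trivial. So $\theta$ is the
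polar form of a $J$-invariant quadratic form, and this extends to $V\rtimes J$
by the proof of Lemma~\ref{Lheisenberg}.

Restrict $\bar c$ to $W\rtimes S$. Since $H^1(S,W')=0$, a class in
$H^2(W\rtimes S,\F_2)$ that vanishes on $S$ is determined by its restriction to
$W$. This restriction is an $S$-invariant quadratic form in the coordinates
$x_g$, $g\in S$, so it is a sum of orbit sums of monomials. All the orbits are
free, except that of $x_1x_\sigma$ when $\sigma\in S$ has order $2$. Hence the
restriction of $\bar c$ is a sum of classes of the form
\[\cores_W^{W\rtimes S}(x_1\cup x_g)\qquad\text{or}\qquad
\cores_{W\rtimes\langle\sigma\rangle}^{W\rtimes S}w_2(r),\]
where $r$ is the real representation of $W\rtimes\langle\sigma\rangle$ induced
from the character $x_1$ of $W$. To see that these classes vanish on $S$ and
restrict to the orbit sums on $W$, use the double coset formula, together with
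$w_2(r)|_W=x_1x_\sigma$ and $w_2(r)|_{\langle\sigma\rangle}=0$.

Now pull back along the homomorphism $\Gal(\overline K/L_0)\to W\rtimes S$
given by $a$. Its projection to $S$ is onto, so the pullback commutes with both
corestrictions. Each $x_g$ pulls back to an element of $Y^+$. The classes of
the first kind pull back to zero because $Y^+$ is isotropic. Those of the
second kind pull back to zero by Lemma~\ref{Lw2}. So $Q_\theta(a)=0$.
\end{proof}

\section{A numerical criterion for realizing an orientation}\label{Scriterion}

In this section, $\cG\to\Delta$ is a surjection whose kernel $P$ is a finite
$p$-group, and $\tau$ is an orientation of $\cG$. For a homomorphism
$\rho\colon\Gamma\to\cG$ over $\Delta$, recall that
$\tau_\rho=\inv\circ\rho^*$.

\begin{theorem}\label{Toriented}
There is a surjection $\rho\colon\Gamma\to\cG$ over $\Delta$ with
$\tau_\rho=\tau$ if and only if $\tau$ is admissible.
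\end{theorem}

\subsection{Generalities}
Let $R_\tau(V)\subseteq H^1(\cG,V)$ be the left kernel of
$\langle\ ,\ \rangle_\tau$. Then
\begin{equation}\label{Ed}
d_\tau(V)=\dim H^1(\cG,V')+\dim R_\tau(V).
\end{equation}

\begin{lemma}\label{Ladmissible}\hfill
\begin{enumerate}[\upshape (i)]
\item If $\Alt(V)\ne0$, then {\upshape (A)} and {\upshape (B)} hold for $V$ if
and only if the formed space $H^1(\cG,V)$ of \eqref{Eq} embeds in
$H^1(\Gamma,V)$.
\item If $\rho\colon\Gamma\to\cG$ is a surjection over $\Delta$, then
$\tau_\rho$ is admissible.
\item If $\tau$ is admissible and $N\subseteq P$ is normal in $\cG$, then the
induced orientation of $\cG/N$ is admissible.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), the radical of $H^1(\cG,V)$ is $R_\tau(V)$ by \eqref{EB}, and the sum
in (B) is $\gamma(H^1(\cG,V))$. So (i) follows from \eqref{Ed},
Lemma~\ref{Lembedding} and Proposition~\ref{Phyperbolic}.

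In (ii), the map $\rho^*$ is injective on $H^1$, and it sends
$R_{\tau_\rho}(V)$ into the annihilator of $\rho^*H^1(\cG,V')$. By duality and
\eqref{Ed}, this gives (A). Condition (B) follows from (i).

For (iii), replacing one side of a pairing by a hyperplane lowers the rank by
at most one. So $d_\tau(V)$ does not increase when we pass to $\cG/N$, which
gives (A). Condition (B) again follows from (i).
\end{proof}

Changing $\omega$ scales the forms on $H^1(\cG,V)$ and $H^1(\Gamma,V)$ by the
same factor. So part (i) also shows that (B) does not depend on $\omega$.

\subsection{Lifting across one chief factor}
Suppose $P\ne1$, and let $V\subseteq P$ be a minimal normal subgroup of $\cG$.
It is elementary abelian and central in $P$, so it is a simple module. Let
$\cG_1=\cG/V$, with the induced orientation $\tau_1$. Suppose we are given a
surjection $\rho_1\colon\Gamma\to\cG_1$ over $\Delta$ with
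$\tau_{\rho_1}=\tau_1$. Call a lift $\rho\colon\Gamma\to\cG$ of $\rho_1$
\emph{good} if it is surjective and $\tau_\rho=\tau$.

\begin{prop}\label{Pnonsplit}
If $\cG\to\cG_1$ does not split, then $\rho_1$ has a good lift.
\end{prop}

\begin{proof}
Let $\epsilon\in H^2(\cG_1,V)$ be the class of the extension. It dies on $\cG$.
So for every $\varphi\in H^0(\Gamma,V')=\Hom_\Delta(V,\mu)$, we have
\[\inv(\varphi_*\rho_1^*\epsilon)=\tau_1(\varphi_*\epsilon)=\tau(0)=0.\]
By duality, $\rho_1^*\epsilon=0$, so $\rho_1$ has a lift $\rho$. Every lift is
surjective, since otherwise its image would be a complement to the simple
module $V$.

By Lemma~\ref{Lsplit}, we have $\omega_c=0$ for every $c\in H^2(\cG,\mu)$. The
homomorphism $\tau-\tau_\rho$ kills the classes inflated from $\cG_1$. By
Lemma~\ref{Lbeta}(i) and the injectivity of $\rho_1^*$ on $H^1$, it factors
through the image of the map $c\mapsto\rho_1^*\beta_c\in H^1(\Gamma,V')$. By
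duality, there is a cocycle $a\in Z^1(\Gamma,V)$ such that
\[(\tau-\tau_\rho)(c)=\inv(a\cup\rho_1^*\beta_c)\qquad\text{for all }c.\]
By Lemma~\ref{Lbeta}(ii), the lift $a\rho$ is good.
\end{proof}

\begin{prop}\label{Psplit}
If $\cG=V\rtimes\cG_1$ and $\tau$ is admissible, then $\rho_1$ has a good lift.
\end{prop}

\begin{proof}
Let $U$, $U_1$ and $X$ be the groups $H^1(-,V)$ for $\cG$, $\cG_1$ and
$\Gamma$, and define $U'$, $U_1'$ and $X'$ in the same way using $V'$. Regard
$U_1$ as a subspace of both $U$ and $X$, and likewise for $U_1'$. Since
$\tau_{\rho_1}=\tau_1$, the pairings and quadratic maps that these subspaces
inherit from $\cG$ and from $\Gamma$ agree. Let $t$ be the tautological class.
By inflation--restriction, $U=U_1\oplus Et$.

A cocycle $a\in Z^1(\Gamma,V)$ gives a lift $\rho=(a,\rho_1)$ with
$\rho^*t=a$. If $\rho$ is not surjective, then its image is the graph of a
cocycle on $\cG_1$, so the class of $a$ lies in $U_1$. By
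Lemma~\ref{Lbeta}(iii), the group $H^2(\cG,\mu)$ is generated by the classes
inflated from $\cG_1$, the classes $t\cup\beta$ for $\beta\in U_1'$, and the
classes $Q_\theta(t)$ for nonzero $\theta\in\Alt(V)$. It therefore suffices to
find $a\in X\setminus U_1$ such that
\begin{equation}\label{Elinear}
\inv(a\cup\beta)=\langle t,\beta\rangle_\tau\qquad\text{for all }\beta\in U_1',
\end{equation}
and such that $q(a)=q(t)$ if $\Alt(V)\ne0$.

First suppose $\Alt(V)\ne0$. By Lemmas~\ref{Ladmissible}(i) and
\ref{Lembedding}, the inclusion $U_1\subseteq X$ extends to an embedding of
formed spaces $U\to X$. Let $a$ be the image of $t$. Then $a\notin U_1$ and
$q(a)=q(t)$. Since $\omega$ identifies $U_1$ with $U_1'$, equation
\eqref{Elinear} follows from \eqref{EB}.

Now suppose $\Alt(V)=0$. Let $N\subseteq X$ be the annihilator of $U_1'$, so
that $\dim N=h(V)-\dim U_1'$. By duality, the solutions of \eqref{Elinear} form
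a coset $a+N$. Assume for a contradiction that this coset lies in $U_1$. Then
$N\subseteq U_1$, and $x=t-a$ is an element of $U\setminus U_1$ orthogonal to
$U_1'$. Observe that $x$ is the tautological class of another splitting of
$\cG\to\cG_1$. By inflation--restriction,
\[U'=U_1'+\{\varphi_*x:\varphi\in\Hom_\Delta(V,V')\}.\]

We claim that each $\varphi_*x$ is orthogonal to $U_1$ and to $x$. Let
$\varphi^{\mathrm t}\colon V\to V'$ be the transpose of $\varphi$. For
$y\in U_1$, graded commutativity gives
\[\langle y,\varphi_*x\rangle_\tau
=-\langle x,\varphi^{\mathrm t}_*y\rangle_\tau=0.\]
The class $x\cup\varphi_*x$ has its commutator form in $\Alt(V)=0$, and it
vanishes on the complement of $V$ defining $x$. By Lemma~\ref{Lbeta}(iii), it
equals $x\cup\beta$ for some $\beta\in U_1'$. So $\tau$ kills it, which proves
the claim.

It follows that $R_\tau(V)$ contains both $N$ and $x$. By \eqref{Ed},
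\[d_\tau(V)\ge\dim U_1'+\dim N+1=h(V)+1.\]
This contradicts (A).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Toriented}]
Necessity is Lemma~\ref{Ladmissible}(ii). For sufficiency, we use induction on
$|P|$. If $P=1$, the projection $\Gamma\to\Delta$ works, by the definition of
an orientation. Otherwise, choose $V$ as above. By
Lemma~\ref{Ladmissible}(iii) and the induction hypothesis, a surjection
$\rho_1$ as above exists. It has a good lift by Proposition~\ref{Pnonsplit} or
Proposition~\ref{Psplit}.
\end{proof}

For Frattini extensions, the numerical conditions disappear.

\begin{corollary}\label{Cfrattini}
Suppose $P$ lies in the Frattini subgroup of $\cG$. Then $\Gamma\to\Delta$
lifts to a surjection $\Gamma\to\cG$ if and only if every class in
$H^2(\Delta,\mu)$ that dies on $\cG$ also dies on $\Gamma$.
\end{corollary}

\begin{proof}
As $\Q_p/\Z_p$ is divisible, the condition says that $\cG$ has an orientation.
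No step of the induction splits, so Proposition~\ref{Pnonsplit} applies at each
one.
\end{proof}

\section{The inverse Galois problem}\label{Sgalois}

\subsection{Finite embedding problems}
Theorem~\ref{Tmain} is the case $L=K$ of the following.

\begin{theorem}\label{Tgeneral}
Let $L/K$ be a finite Galois extension, and let $\pi\colon G\to\Gal(L/K)$ be a
surjection of finite groups. Let $T/K$ be a tamely ramified Galois extension
containing every tamely ramified Galois extension of degree dividing $|G|$, and
let $\Delta=\Gal(LT(\mu)/K)$. The following are equivalent.
\begin{enumerate}[\upshape (a)]
\item There are a Galois extension $M/K$ containing $L$ and an isomorphism
$\Gal(M/K)\cong G$ under which restriction to $L$ becomes $\pi$.
\item There are a normal $p$-subgroup $P$ of $G$ contained in $\ker\pi$, and a
surjection $\Delta\to G/P$ over $\Gal(L/K)$, such that $G\times_{G/P}\Delta$
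has an admissible orientation.
\end{enumerate}
\end{theorem}

\begin{proof}
Given $M$, let $P=\Gal(M/M\cap LT(\mu))$. Since $T$ contains the maximal tame
subextension of $M/K$, this is a $p$-group. We have
$\Gal(MT(\mu)/K)=G\times_{G/P}\Delta$, and this group has an admissible
orientation by Theorem~\ref{Toriented}. Conversely, given (b),
Theorem~\ref{Toriented} provides a surjection $\Gamma\to G\times_{G/P}\Delta$
over $\Delta$. Its projection to $G$ cuts out the required $M$.
\end{proof}

\subsection{Making the criterion explicit}
In Theorem~\ref{Tmain}, the field $K$ enters only through $n$, the group
$\Delta$ with its action on $\mu$, and the map $\inv$ on $H^2(\Delta,\mu)$. The
next lemma describes this map. Let $K^{\mathrm t}$ be the maximal tame
extension of $K$. Put
\[\Gamma^{\mathrm t}=\Gal(K^{\mathrm t}/K),\qquad
\Delta_K=\Gal(K^{\mathrm t}(\mu)/K),\qquad
Z=\Gal(K^{\mathrm t}(\mu)/K^{\mathrm t}).\]
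The cyclotomic character identifies $Z$ with an open pro-$p$ subgroup of
$\Z_p^\times$.

\begin{lemma}\label{Ltame}
If $-1\notin Z$, in particular if $p$ is odd, then $H^2(\Delta_K,\mu)=0$. If
$-1\in Z$, then $H^2(\Delta_K,\mu)$ has order $4$ and is generated by cup
products of quadratic characters. On these, $\inv$ is the Hilbert symbol.
\end{lemma}

\begin{proof}
If $Z_0\subseteq\Z_p^\times$ is isomorphic to $\Z_p$, with generator $z$, then
$z-1$ is surjective on $\mu$. Hence
\begin{equation}\label{Eacyclic}
H^i(Z_0,\mu)=0\qquad(i>0).
\end{equation}
The group $\Gamma^{\mathrm t}$ has $p$-cohomological dimension $1$, so there is
an exact sequence
\[0\to H^1(\Gamma^{\mathrm t},H^1(Z,\mu))\to H^2(\Delta_K,\mu)\to H^2(Z,\mu).\]
If $-1\notin Z$, then $Z\cong\Z_p$ and we are done.

Otherwise $p=2$ and $Z=\{\pm1\}\times Z_0$. By \eqref{Eacyclic}, the groups
$H^1(Z,\mu)$ and $H^2(Z,\mu)$ have order $2$, and so does the first term of the
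sequence. Let $\varepsilon$ be the character of $K(\sqrt{-1})$. Then
$\varepsilon\cup\varepsilon$ is nonzero in $H^2(\{\pm1\},\mu)$, so it generates
$H^2(Z,\mu)$. The kernel of $H^1(Z,\mu_2)\to H^1(Z,\mu)$ is generated by
$\varepsilon$, so any other nontrivial quadratic character $y$ of $Z$ generates
$H^1(Z,\mu)$. It extends to $\Delta_K$, because $Z$ embeds in the maximal
abelian pro-$2$ quotient of $\Delta_K$ with cokernel $\Z_2$. If $u$ is the
unramified quadratic character, then $u\cup y$ generates the first term of the
sequence.
\end{proof}

\begin{corollary}\label{Cfactor2}
Let $p$ be odd, and let $\cG=G\times_{G/P}\Delta$ be as in
Theorem~\ref{Tmain}. If
\[\dim H^1(\cG,V)+\dim H^1(\cG,V')\le h(V)\]
for every simple module $V$, then $G$ is a Galois group over $K$.
\end{corollary}

\begin{proof}
By Lemma~\ref{Ltame}, the zero map is an orientation. It satisfies (A) by
hypothesis, and (B) trivially.
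\end{proof}

\begin{remark}\label{Rfinite}
In Theorem~\ref{Tgeneral}, we may take $T/K$ finite. There are then finitely
many choices of $P$ and of $\Delta\to G/P$. For each of them, let
$\cG=G\times_{G/P}\Delta$, and choose an open subgroup $Z_1\cong\Z_p$ of
$\Gal(LT(\mu)/LT)$ that maps trivially to $G/P$. It is normal in $\cG$ and acts
trivially on all simple modules. Put $Z_0=Z_1^p$. By \eqref{Eacyclic} and
inflation--restriction,
\[H^2(\cG,\mu)=H^2(\cG/Z_0,\mu^{Z_0}),\qquad H^1(\cG,V)=H^1(\cG/Z_0,V).\]
Thus the criterion involves only finite groups and finite modules.
\end{remark}

\begin{remark}\label{Rwhich}
If neither $V$ nor $V'$ is a quotient of the $\Delta$-module
$P^{\mathrm{ab}}$, then $H^1(\cG,V)$ and $H^1(\cG,V')$ are inflated from
$\Delta$. In that case (A) and (B) hold for $V$ automatically, by
Lemma~\ref{Ladmissible}(ii) applied to $\Gamma\to\Delta$.
\end{remark}

\section{The complexity of recognizing Galois groups}\label{Scomplexity}

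In this section $K=\Q_p$. To a finite simple graph we attach a group whose
admissible orientations encode proper colorings.

\subsection{The construction}
Orient the edges arbitrarily, and let $\Sigma$ be the set of all vertices and
edges. Let $f$ be the least even positive integer with
$p^f-4p^{f/2}\ge2f|\Sigma|$. Put $E=\F_{p^f}$, and write $\Tr$ for
$\Tr_{E/\F_p}$. At most $4p^{f/2}$ elements of $E$ lie in a proper subfield or
are conjugate to their own inverse. So there are generators $\alpha_s$ of $E$
over $\F_p$, for $s\in\Sigma$, such that the $2|\Sigma|$ elements
$\alpha_s^{\pm1}$ are pairwise nonconjugate.

Let $C=\langle\sigma\rangle$ be cyclic of order $p^f-1$, and let
$A=C\times\F_p^\times$. Let $(\sigma^j,w)\in A$ act on $V_s=E$ by $\alpha_s^j$,
on $W_s=E$ by $w\alpha_s^{-j}$, and on $F=\F_p$ by $w$. These modules are
simple and pairwise nonisomorphic. Let $H_s$ be the set
$V_s\times W_s\times E$ with the group law
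\[(x,y,z)(x',y',z')=(x+x',\,y+y',\,z+z'+xy'),\]
where $A$ acts on the last coordinate by $w$. The group
$\widetilde P=\prod_sH_s$ has commutator subgroup $E^\Sigma$, which is central.
Put
\begin{gather*}
D=\{d\in(\F_{p^2})^\Sigma: d_{uv}=d_u-d_v\text{ for each edge }uv\}
\subseteq E^\Sigma,\\
P=\widetilde P/D,\qquad G=(P\times F^2)\rtimes A.
\end{gather*}
The elements of $D$ with no zero coordinate are the proper colorings of the
graph by the $p^2-1$ nonzero elements of $\F_{p^2}$.

We write $x_s$ and $y_s$ for the cocycles given by the first two coordinates of
$H_s$. For $\lambda\in E^\Sigma$, put
\[c_\lambda=\sum_s\lambda_sx_s\cup y_s,\qquad
\zeta_\lambda=\sum_s\Tr(\lambda_sz_s),\]
where the cup products use the pairings $V_s\times W_s\to F$ given by
$\Tr(xy)$. The group law says that $\delta\zeta_\lambda=-c_\lambda$ on
$\widetilde P\rtimes A$. Let $D^\perp$ be the set of $\lambda$ such that
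$\zeta_\lambda$ vanishes on $D$. For $\lambda\in D^\perp$, the cocycle
$c_\lambda$ is therefore a coboundary on $P\rtimes A$.

\begin{prop}\label{Pcoloring}
The group $G$ is a Galois group over $\Q_p$ if and only if $D$ has an element
with no zero coordinate.
\end{prop}

\begin{proof}
Suppose $\Gamma\to G$ is a surjection. Then $\dim H^1(\Gamma,F)\ge2$. If $p$ is
odd, the module $F$ is nontrivial, so the formula for $h(F)$ forces
$F\cong\mu_p$. If $p=2$, this is automatic. Thus $W_s\cong V_s'$. Since
$h(V_s)=h(W_s)=f$, the nonzero classes $x_s$ and $y_s$ span $H^1(\Gamma,V_s)$
and $H^1(\Gamma,W_s)$ over $E$. Define $d_s\in E$ by
\[\Tr(\nu d_s)=\inv(\nu x_s\cup y_s)\qquad(\nu\in E).\]
By duality, $d_s\ne0$. For $\lambda\in D^\perp$, we have
$\sum_s\Tr(\lambda_sd_s)=\inv(c_\lambda)=0$. So $d\in D$.

Conversely, suppose $d\in D$ has no zero coordinate. Let $T/\Q_p$ be unramified
of degree $|C|$, and let $\Delta=\Gal(T(\mu)/\Q_p)=C\times\Z_p^\times$. This
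group maps onto $A$, with $F\cong\mu_p$. Put $\cG=P\rtimes\Delta$.

Suppose the class of $c_\lambda$ in $H^2(\cG,\mu)$ is inflated from $\Delta$.
Then $c_\lambda|_P=\delta\varphi$ for some $\varphi\colon P\to\mu$, and
$\varphi(1)=0$. The function $\varphi+\zeta_\lambda$ is a homomorphism on
$\widetilde P$, so it vanishes on $E^\Sigma$. Hence $\lambda\in D^\perp$, and
the class of $c_\lambda$ is zero. Inflation from $\Delta$ is injective and
$\Q_p/\Z_p$ is divisible, so there is an orientation $\tau$ with
\[\tau(c_\lambda)=\sum_s\Tr(\lambda_sd_s)\qquad(\lambda\in E^\Sigma).\]

By Remark~\ref{Rwhich}, admissibility need only be checked for the modules
$V_s$ and $W_s$. They are not self-dual, so (B) is vacuous. Their cohomology
over $\Delta$ vanishes, since $C$ has order prime to $p$ and fixes no nonzero
vector. Thus $H^1(\cG,V_s)=Ex_s$ and $H^1(\cG,W_s)=Ey_s$. These are perfectly
paired because $d_s\ne0$, so (A) holds with equality.

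Theorem~\ref{Toriented} now gives a surjection $\Gamma\to P\rtimes A$. Two
independent classes in $H^1(\Gamma,\mu_p)=\Q_p^\times/\Q_p^{\times p}$ give a
surjection $\Gamma\to F^2\rtimes A$ inducing the same map to $A$. The groups
$P$ and $F^2$ have no common nontrivial $A$-equivariant quotient, so the
resulting map $\Gamma\to G$ is surjective.
\end{proof}

\subsection{Proof of Theorem~\ref{TNP}}
For fixed $p$, the number $p^f$ is bounded by a polynomial in $|\Sigma|$. The
equations defining $D$ give a spanning set of $D^\perp$ of polynomial size,
consisting of vectors $\lambda$ with at most three nonzero coordinates. For
each such $\lambda$, the function $\zeta_\lambda$, the coordinates $x_s,y_s$
with $\lambda_s\ne0$, and the projection to $A$ define a quotient of $G$ of
order at most $p^{6f+1}|A|$. These quotients, together with
$(V_s\times W_s)\rtimes A$ and $F^2\rtimes A$, separate the elements of $G$.
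Their regular representations give a faithful action of $G$ on polynomially
many points, and generators can be written down in polynomial time.
Colorability with any fixed number $k\ge3$ of colors is NP-complete
\cite[Problem~GT4]{GJ}. As $p^2-1\ge3$, Proposition~\ref{Pcoloring} proves
NP-hardness.

For odd $p$, membership in NP follows from the Jannsen--Wingberg presentation
\cite[(7.5.14)]{NSW}. For $\Q_p$ it has four generators and two explicit
relations, and it requires two of the generators to have pro-$p$ normal
closure. A certificate consists of the images of the generators. The profinite
exponents in the relations can be replaced by integers modulo the order of the
group, as in \cite{Roe}. Orders, membership and normal closures in permutation
groups are computable in polynomial time \cite{Seress}, so the certificate can
be checked in polynomial time. \qed

\section{Examples}\label{Sexamples}

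\begin{example}\label{EQp}
Let $K=\Q_p$, and take $T=K^{\mathrm t}$ in Theorem~\ref{Tmain}. By \cite{Iwa},
the profinite group $\Gamma^{\mathrm t}$ has the presentation
$\langle\sigma,\iota\mid\sigma\iota\sigma^{-1}=\iota^p\rangle$.

For odd $p$, we have $\Delta=\Gamma^{\mathrm t}\times(1+p\Z_p)$. Here $\iota$
acts on $\mu$ by a primitive $(p-1)$st root of unity, $\sigma$ can be chosen to
act trivially, and $1+p\Z_p$ acts by multiplication. By Lemma~\ref{Ltame},
every character of $H^2(\cG,\mu)$ is an orientation.

For $p=2$, we have $\Delta=\Gamma^{\mathrm t}\times\Z_2^\times$, acting on
$\mu$ through the second factor. By the proof of Lemma~\ref{Ltame}, a character
of $H^2(\cG,\mu)$ is an orientation exactly when it takes the value $1/2$ on
the classes $(-1,-1)$ and $(5,2)$.
\end{example}

\begin{example}\label{Esign}
We show that (B) is needed. Let $K=\Q_2$ and $T=\Q_2(\zeta_3,\sqrt[3]2)$, and
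let $\Delta=\Gal(T(\mu)/\Q_2)$. Let $V=\F_2^2$ be the standard module for
$\Gal(T/\Q_2)=S_3$. It is symplectic, with $E=\F_2$ and $h(V)=2$. Let $N$ be
the anisotropic quadratic form on $V$, and let $\omega$ be its polar form.

The invariant quadratic forms $N(x)$, $N(y)$ and $\omega(x,y)$ on $V^2$ extend
uniquely to classes in $H^2(V^2\rtimes S_3,\F_2)$ that vanish on $S_3$. With
coefficients in $\mu$, these become $Q_\omega(t_1)$, $Q_\omega(t_2)$ and
$t_1\cup_\omega t_2$, where $t_1$ and $t_2$ are the two components of the
tautological class. Let $G_+$ and $G_-$ be the central extensions of
$V^2\rtimes S_3$ by $\F_2^2$ defined, respectively, by the pairs
\[\bigl(N(x),\ N(y)\bigr)\qquad\text{and}\qquad
\bigl(N(x)+\omega(x,y),\ N(y)+\omega(x,y)\bigr).\]
Each group has order $384$, and is of the form $P\rtimes S_3$ with
$P^{\mathrm{ab}}=V^2$. Put $\cG=P\rtimes\Delta$. Then $t_1,t_2$ is a basis of
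$H^1(\cG,V)$, and by Remark~\ref{Rwhich} only $V$ needs to be examined.

The kernel of $H^2(V^2,\mu)\to H^2(P,\mu)$ is spanned by the two defining
classes, so $t_1\cup_\omega t_2$ is nonzero on $P$. For both groups, there is
thus an orientation with $\tau(t_1\cup_\omega t_2)=1/2$. These are exactly the
orientations satisfying (A), and they satisfy it with equality.

For $G_+$, we have $q(t_1)=q(t_2)=0$, and the sum in (B) is $2$. So
$G_+\cong\GL_2(\F_3)\times_{S_3}\GL_2(\F_3)$ is a Galois group over $\Q_2$.

For $G_-$, we have $q(t_1)=q(t_2)=q(t_1+t_2)=1$, and the sum is $-2$. So (B)
fails. Indeed, under any surjection $\Gamma\to G_-$, the classes $t_1$ and
$t_2$ would form a basis of $H^1(\Gamma,V)$ with
$q(t_1)=q(t_2)=B(t_1,t_2)$. A hyperbolic plane over $\F_2$ has no such basis.
Therefore $G_-$ is not a Galois group over $\Q_2$.
\end{example}

\end{document}
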